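\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\dual}[2]{\langle #1 , #2 \rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problems}[theorem]{Open Problems}
\numberwithin{equation}{section}

\begin{document}

\title[The positivity property]{The positivity property of Besov and Triebel--Lizorkin spaces}
\author{Claude}
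\date{Autonomous unpublished manuscript}

\begin{abstract}
A space of real distributions has the positivity property if each of its elements is the difference of two positive elements. Triebel proved this property for $B^s_{p,q}(\R^d)$ if $s>\sigma_p$ and for $F^s_{p,q}(\R^d)$ if $s>\sigma_{p,q}$, and he disproved it for $s<\sigma_p$. We settle all remaining cases.

For $p<\infty$ and $s>\sigma_p$, every function in $F^s_{p,\infty}$ has a single majorant that belongs to $F^s_{p,q}$ for all $q>0$, so no restriction on $q$ is needed. On the line $s=\sigma_p$, the positivity property holds precisely for $L^p$ with $1<p<\infty$, for $\bmo$, and for $B^0_{\infty,q}$ with $q\le 2$. The classification is the same on every non-empty open subset of $\R^d$.
\end{abstract}

\maketitle

\section{Introduction}

Every real-valued $f\in L^p(\R^d)$ is the difference of the positive functions $f^+,f^-\in L^p(\R^d)$. In spaces of smoother functions this splitting is no longer available, since truncation destroys regularity. Often another splitting takes its place. For $1<p<\infty$ and $k\ge1$, one can write $f\in W^{k,p}(\R^d)$ as the Bessel potential of a function $g\in L^p(\R^d)$ and split $g$ instead of $f$. For $W^{k,1}(\R^d)$, a decomposition into positive functions was found by Ponce and Spector \cite{PS20}. In the language of ordered vector spaces, all these spaces have a \emph{generating} cone.

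Triebel \cite{Tri03} called this the \emph{positivity property} and studied which of the Besov spaces $B^s_{p,q}$ and Triebel--Lizorkin spaces $F^s_{p,q}$ on $\R^d$ have it. His results involve the numbers
\[
  \sigma_p:=d\Big(\frac1{\min\{1,p\}}-1\Big)
  \qquad\text{and}\qquad
  \sigma_{p,q}:=d\Big(\frac1{\min\{1,p,q\}}-1\Big).
\]
The property holds for $B^s_{p,q}$ if $s>\sigma_p$ and for $F^s_{p,q}$ if $s>\sigma_{p,q}$, and it fails in both scales if $s<\sigma_p$. We refer to \cite{Tri03}, \cite[Section~3.3.2]{Tri06}, and \cite[Theorem~3.6]{Tri20}, where the spaces $F^s_{\infty,q}$ are included; see also \cite[Remark~3.11]{Tri22}. This leaves two ranges which, as far as we know, have not been settled: the spaces $F^s_{p,q}$ with $p<\infty$ and $\sigma_p<s\le\sigma_{p,q}$, and the critical line $s=\sigma_p$ in both scales.

In the first range there is a good reason to expect a negative answer. The usual proof expands a function into positive building blocks and splits the coefficients. For $s\le\sigma_{p,q}$, atomic decompositions require vanishing moments, which positive building blocks cannot have. The same threshold is a true obstruction to characterisations by differences \cite{CS06}. Nevertheless, Theorem~\ref{thm:majorant} shows that the positivity property holds for all $s>\sigma_p$. In fact, each $f\in F^s_{p,\infty}$ is dominated by one function that lies in $F^s_{p,q}$ for every $q>0$. To obtain it, we remove the very low frequencies from positive building blocks. This violates the domination, but the defect is a smaller instance of the original problem, so we can iterate. That certain features of $F^s_{p,q}$ do not depend on $q$ is known for rearrangement invariant hulls and for capacities; see Netrusov \cite{Net87,Net89}, the book \cite[Chapter~4]{AH96}, and the recent article \cite{LMV24}.

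On the critical line, a few cases are immediate. The spaces $L^p$ and $\bmo$ are vector lattices, and for $q\le1$ each element of $B^0_{\infty,q}$ is dominated by a constant. In Section~\ref{sec:zero} we find one further family with the positivity property, namely $B^0_{\infty,q}$ for $1<q\le2$. In Section~\ref{sec:classification} we prove that there are no others. In particular, $F^0_{\infty,q}$ fails the property for $q<2$, although it lies between the spaces $B^0_{\infty,q}$ and $\bmo$, which both have it. The obstructions are local, so the resulting classification, Theorem~\ref{thm:classification}, holds on all open sets.

\subsection*{Preliminaries on Besov and Triebel--Lizorkin spaces}

All functions and distributions on $\R^d$ are real. This is no restriction, as the complex spaces are invariant under conjugation. We order distributions in the usual way: $f\le u$ means that $\dual{u-f}{h}\ge0$ for all test functions $h\ge 0$. The cone of a space of distributions is generating if and only if for each element $f$ there is an element $u$ with $\pm f\le u$; in this case $f=\frac12(u+f)-\frac12(u-f)$. The \emph{spectrum} of a tempered distribution is the support of its Fourier transform. For $j\ge0$, let $\calD_j$ be the set of half-open dyadic cubes of side length $2^{-j}$. The letter $C$ denotes constants that may change from line to line.

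Fix a smooth radial function $\theta$ with $\theta(\xi)=1$ for $\abs\xi\le\frac54$ and $\theta(\xi)=0$ for $\abs\xi\ge\frac32$. For $j\in\mathbb Z$, let $S_j$ be the Fourier multiplier with symbol $\theta(2^{-j}\,\cdot\,)$. Set $\Delta_0:=S_0$ and $\Delta_j:=S_j-S_{j-1}$ for $j\ge1$. If $j\ge 1$ and the spectrum of $f$ is contained in
\[
  \Gamma_j:=\big\{\xi:\ \tfrac34 2^j\le\abs\xi\le\tfrac54 2^j\big\},
\]
then $\Delta_jf=f$ and $\Delta_if=0$ for $i\ne j$.

Let $s\in\R$ and $p,q\in(0,\infty]$. For a sequence $\gamma=(\gamma_j)_{j\ge0}$ of measurable functions put
\begin{align*}
  \norm\gamma_{b^s_{p,q}}&:=\norm{(2^{js}\gamma_j)}_{\ell^q(L^p)},\\
  \norm\gamma_{f^s_{p,q}}&:=\norm{(2^{js}\gamma_j)}_{L^p(\ell^q)} &&\text{if }p<\infty,\\
  \norm\gamma_{f^s_{\infty,q}}&:=\sup_{J\ge0,\ Q\in\calD_J}\Big(\frac1{\abs Q}\int_Q\sum_{j\ge J}2^{jsq}\abs{\gamma_j}^q\Big)^{1/q} &&\text{if }q<\infty,
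\end{align*}
and $f^s_{\infty,\infty}:=b^s_{\infty,\infty}$. The space $A=B^s_{p,q}$ or $A=F^s_{p,q}$ consists of those $f\in\calS'$ for which $\norm f_A:=\norm{(\Delta_jf)}_a$ is finite, where $a=b^s_{p,q}$ or $a=f^s_{p,q}$, respectively. It is a translation invariant quasi-Banach space with $\calS\hookrightarrow A\hookrightarrow\calS'$, and $\norm{\,\cdot\,}_A^\rho$ is subadditive for $\rho:=\min\{1,p,q\}$. For an open set $\Omega\subseteq\R^d$, the space $A(\Omega)$ consists of the restrictions of elements of $A$ to $\Omega$.

Let $M$ be the Hardy--Littlewood maximal operator and $M_tg:=(M\abs g^t)^{1/t}$ for $t>0$. We use the following standard facts.
\begin{enumerate}[(F1)]
\item If $p<\infty$ and $0<t<\min\{p,q\}$, then $\norm{(M_t\gamma_j)}_{L^p(\ell^q)}\le C\norm{\gamma}_{L^p(\ell^q)}$ \cite{FS71}.

\item If $g\in L^p\cap\calS'$ has spectrum in $\{\abs\xi\le2^{j+1}\}$, then $\sup_Q\abs g\le C_t\inf_QM_tg$ for all $Q\in\calD_j$ and $t>0$ \cite[Sections~1.3.1 and~1.4.1]{Tri83}.

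\item Let $A$ be $B^s_{p,q}$, or $F^s_{p,q}$ with $p<\infty$, and let $c>1$. Suppose that $\gamma_0$ has spectrum in $\{\abs\xi\le c\}$, that $\gamma_j$ has spectrum in $\{2^j/c\le\abs\xi\le c2^j\}$ for $j\ge1$, and that $\norm\gamma_a<\infty$. Then $\sum_j\gamma_j$ converges in $\calS'$ and $\norm{\sum_j\gamma_j}_A\le C_c\norm\gamma_a$ \cite[Section~2.3.2]{RS96}, \cite{Yam86}.

\item Both scales increase with $q$. Moreover, $B^s_{p,q}\hookrightarrow B^{s-d/p}_{\infty,q}$ and, for $p<\infty$, $F^s_{p,q}\hookrightarrow B^{s-d/p}_{\infty,p}$ \cite{Jaw77,Tri83,Tri20}.

\item One has $F^0_{p,2}=L^p$ for $1<p<\infty$, $B^0_{2,2}=L^2$, and $F^0_{\infty,2}=\bmo$, the local space of functions of bounded mean oscillation \cite{Tri83,Tri20}.
\end{enumerate}

\section{Majorants above the critical line}
\label{sec:majorants}

Throughout this section, $0<p<\infty$ and $s>\sigma_p$ are fixed, and constants may depend on $d$, $p$ and $s$.

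\begin{theorem}
\label{thm:majorant}
There are constants $C_q$, $0<q\le\infty$, with the following property. For each $f\in F^s_{p,\infty}$ there exists $u\in\bigcap_{q>0}F^s_{p,q}$ such that $\pm f\le u$ and
\[
  \norm u_{F^s_{p,q}}\le C_q\norm f_{F^s_{p,\infty}}\qquad\text{for all }q\in(0,\infty].
\]
In particular, the cone of $F^s_{p,q}$ is generating for every $q\in(0,\infty]$.
\end{theorem}

The proof rests on three lemmas about step functions. Let $\calG$ be the set of all sequences $g=(g_j)_{j\ge0}$ of functions $g_j\colon\R^d\to[0,\infty)$ such that $g_j$ is constant on each cube in $\calD_j$ and $g^*:=\sup_jg_j\in L^p$. Each such $g_j$ is bounded. For $g\in\calG$ we set
\[
  Vg:=\sum_{j\ge0}2^{-js}g_j .
\]
Let $\bar p:=\max\{1,p\}$. The inclusion $\ell^p\subseteq\ell^{\bar p}$ gives $\norm{g_j}_{\bar p}\le2^{j\sigma_p}\norm{g_j}_p$. As $s>\sigma_p$, the series $Vg$ converges in $L^{\bar p}$ and
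\begin{equation}
\label{eq:V}
  \norm{Vg}_{\bar p}\le C\norm{g^*}_p .
\end{equation}

The first lemma passes from $\ell^\infty$ to $\ell^q$. It is a stopping time argument of the kind that is familiar from the results on $q$-independence mentioned in the introduction.

\begin{lemma}
\label{lem:sparse}
For each $g\in\calG$ there is $h\in\calG$ such that $Vg\le Vh$ and $\norm{(h_j(x))_j}_{\ell^q}\le C_q\,g^*(x)$ for all $x\in\R^d$ and all $q\in(0,\infty]$.
\end{lemma}

\begin{proof}
Let $G_j(x)$ be the smallest element of $\{0\}\cup\{2^k:k\in\mathbb Z\}$ that is at least $\max\{g_0(x),\dots,g_j(x)\}$, and let $G_{-1}:=0$. The functions
\[
  h_j:=(1-2^{-s})^{-1}(G_j-G_{j-1})
\]
are positive and constant on the cubes in $\calD_j$. Changing the order of summation gives
\[
  Vg\le\sum_{j\ge0}2^{-js}G_j=\sum_{i\ge0}(G_i-G_{i-1})\sum_{j\ge i}2^{-js}=Vh .
\]
Fix $x$. For those $j$ with $h_j(x)\neq0$, the numbers $G_j(x)$ are distinct powers of $2$ that do not exceed $2g^*(x)$. Since $h_j\le CG_j$, the $\ell^q$-estimate follows by summing a geometric series.
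\end{proof}

Next we smooth the step functions. Fix $\varphi\in\calS$ with spectrum in $\{\abs\xi\le1\}$ such that $\varphi\ge0$ on $\R^d$ and $\varphi\ge1$ on $[-1,1]^d$. One obtains such a function by squaring, dilating and scaling a Schwartz function with compact spectrum that does not vanish at $0$. Put $\varphi_j:=2^{jd}\varphi(2^j\,\cdot\,)$. The following estimate is a variant of one by Frazier and Jawerth \cite[Appendix~A]{FJ90}. We give the proof because the dependence on $j-i$ matters.

\begin{lemma}
\label{lem:smooth}
Let $0<t\le1$ and $0\le i\le j$. Let $h\ge0$ be a bounded function that is constant on the cubes in $\calD_j$, and set $w:=\varphi_j*h$. Then $h\le w\le C_tM_th$ and
\[
  \sup_Q\abs{S_iw}\le C_t\,2^{(j-i)d(1/t-1)}\inf_QM_th\qquad\text{for all }Q\in\calD_i,
\]
where $C_t$ does not depend on $i$, $j$ and $h$.
\end{lemma}

\begin{proof}
If $x$ and $y$ lie in the same cube of $\calD_j$, then $\varphi_j(x-y)\ge2^{jd}$. Hence $w\ge h$.

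Let $L:=d/t+1$ and $K_i(x):=2^{id}(1+2^i\abs x)^{-L}$. Then $\varphi_j\le CK_j$, and the convolution kernel of $S_i$ is bounded in modulus by $CK_i$. Moreover,
\[
  K_i(x-y)\le K_i(x)(1+2^i\abs y)^L\le K_i(x)(1+2^j\abs y)^L .
\]
This shows that $\abs{S_i\varphi_j}\le CK_i$, and also that any two values of $K_i*h$ on a cube in $\calD_i$ are comparable. So it suffices to prove that
\begin{equation}
\label{eq:kernel}
  K_i*h\le C\,2^{(j-i)d(1/t-1)}M_th\qquad\text{for }i\le j.
\end{equation}

Let $B$ be a ball with centre $x$ and radius $R\ge2^{-j}$, and denote the value of $h$ on $P\in\calD_j$ by $h_P$. Summing over the cubes $P$ that meet $B$, we get
\[
  \int_Bh\le2^{-jd}\sum_Ph_P\le2^{-jd}\Big(\sum_Ph_P^t\Big)^{1/t}\le C\,2^{-jd}(2^jR)^{d/t}M_th(x).
\]
Now $K_i\le C2^{id}\sum_{k\ge0}2^{-kL}\mathbf 1_{B(0,2^{k-i})}$. We apply the last estimate with $R=2^{k-i}$ and sum over $k$. Since $L>d/t$, this gives \eqref{eq:kernel}.
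\end{proof}

The third lemma is the step that will be iterated.

\begin{lemma}
\label{lem:step}
There are constants $C_q$ such that for each $g\in\calG$ there exist $v\in\bigcap_{q>0}F^s_{p,q}$ and $\tilde g\in\calG$ with
\[
  Vg\le v+V\tilde g,\qquad
  \norm{\tilde g^*}_p\le\tfrac12\norm{g^*}_p,\qquad
  \norm v_{F^s_{p,q}}\le C_q\norm{g^*}_p\quad\text{for all }q\in(0,\infty].
\]
\end{lemma}

\begin{proof}
As $s>\sigma_p$, we can fix $r$ with $\frac d{d+s}<r<\min\{1,p\}$. Then $\delta:=s-d(1/r-1)>0$. Let $h$ be the sequence from Lemma~\ref{lem:sparse} and $w_j:=\varphi_j*h_j$. For an integer $m\ge1$, to be chosen in Step~1, define
\[
  v_j:=w_j\quad\text{for }j<m,
  \qquad
  v_j:=w_j-S_{j-m}w_j\quad\text{for }j\ge m.
\]
For $i\ge0$, let $\tilde g_i$ take the value $2^{-ms}\sup_Q\abs{S_iw_{i+m}}$ on each $Q\in\calD_i$.

\emph{Step 1: The error is small.}
Lemma~\ref{lem:smooth} with $t=r$ and the bound $h_j\le Cg^*$ give
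\[
  \tilde g_i\le C2^{-m\delta}M_rh_{i+m}\le C2^{-m\delta}M_rg^* ,
\]
with $C$ independent of $i$, $m$ and $g$. Since $r<p$, the maximal inequality yields $\norm{\tilde g^*}_p\le C2^{-m\delta}\norm{g^*}_p$. We fix $m$ such that the last constant $C2^{-m\delta}$ is at most $\frac12$. This choice depends neither on $g$ nor on $q$.

\emph{Step 2: The main term lies in every $F^s_{p,q}$.}
Given $q$, choose $0<t<\min\{1,p,q\}$. As $m$ is now fixed, Lemma~\ref{lem:smooth} shows that $\abs{v_j}\le C_tM_th_j$ for all $j$. By (F1) and Lemma~\ref{lem:sparse},
\[
  \norm{(v_j)}_{L^p(\ell^q)}\le C_q\norm{h}_{L^p(\ell^q)}\le C_q\norm{g^*}_p .
\]
For $j\ge m$ the spectrum of $v_j$ is contained in $\{2^{j-m}\le\abs\xi\le2^j\}$. The spectrum of $\sum_{j<m}2^{-js}v_j$ is contained in $\{\abs\xi\le2^m\}$. We take the latter sum as the term of index $0$ in (F3), with $c=2^m$. It follows that $v:=\sum_j2^{-js}v_j$ converges in $\calS'$ and satisfies the claimed bound.

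\emph{Step 3: Domination.}
Since $h_j\le w_j$, we have $h_j\le v_j$ for $j<m$ and
\[
  2^{-js}h_j\le2^{-js}v_j+2^{-js}\abs{S_{j-m}w_j}\le2^{-js}v_j+2^{-(j-m)s}\tilde g_{j-m}
\]
for $j\ge m$. Summation over $j$ gives $Vg\le Vh\le v+V\tilde g$, because all series converge in $\calS'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majorant}]
Let $g^{(0)}_j$ take the value $2^{js}\sup_Q\abs{\Delta_jf}$ on each $Q\in\calD_j$. By (F2),
\[
  (g^{(0)})^*\le CM_{p/2}\Big(\sup_j2^{js}\abs{\Delta_jf}\Big).
\]
Thus $g^{(0)}\in\calG$ and $\norm{(g^{(0)})^*}_p\le C\norm f_{F^s_{p,\infty}}$. As $f=\sum_j\Delta_jf$ in $\calS'$, we also have $\pm f\le Vg^{(0)}$.

Repeated application of Lemma~\ref{lem:step} produces $g^{(n)}\in\calG$ and $v^{(n)}$ such that
\[
  \pm f\le v^{(0)}+\dots+v^{(n-1)}+Vg^{(n)}
\]
and
\[
  \norm{(g^{(n)})^*}_p\le C2^{-n}\norm f_{F^s_{p,\infty}},
  \qquad
  \norm{v^{(n)}}_{F^s_{p,q}}\le C_q2^{-n}\norm f_{F^s_{p,\infty}}
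\]
for all $n$ and $q$. Hence $u:=\sum_nv^{(n)}$ converges in every $F^s_{p,q}$ and obeys the asserted bounds. By \eqref{eq:V}, $Vg^{(n)}\to0$ in $\calS'$, and so $\pm f\le u$. The last assertion follows from $F^s_{p,q}\subseteq F^s_{p,\infty}$.
\end{proof}

\begin{remark}
\label{rem:besov}
If one omits Lemma~\ref{lem:sparse}, takes $h=g$, and measures all sequences in $\ell^q(L^p)$, then the same iteration gives Triebel's result that the cone of $B^s_{p,q}$ is generating for $s>\sigma_p$. Only the scalar maximal inequality is needed there.
\end{remark}

\section{Besov spaces of order zero}
\label{sec:zero}

For $q>1$ the space $B^0_{\infty,q}$ is not contained in $L^\infty$, so constants no longer suffice as majorants. Up to $q=2$ there is a substitute.

\begin{theorem}
\label{thm:zero}
Let $0<q\le2$. For each $f\in B^0_{\infty,q}$ there exists $u\in B^0_{\infty,q}$ such that $\pm f\le u$ and $\norm u_{B^0_{\infty,q}}\le C\norm f_{B^0_{\infty,q}}$, where $C$ does not depend on $f$.
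\end{theorem}

We expand $\sqrt{1+f^2}$ by the telescoping argument from the paralinearisation of Bony and Meyer \cite{Bon81,Mey81}. The first order terms belong to $B^0_{\infty,q}$. The remainder is bounded, and since we only need an upper estimate, we may replace it by a constant.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $\norm f_{B^0_{\infty,q}}\le1$, and put $a_j:=\norm{\Delta_jf}_\infty$ and $b_j:=\sum_{0\le i<j}2^{i-j}a_i$. As $q\le2$, both sequences have $\ell^2$-norm at most $1$. The function $\Phi(y):=\sqrt{1+y^2}$ satisfies $\abs{\Phi'}\le1$ and $0\le\Phi''\le1$. For $j\ge1$ define
\[
  m_j:=\Phi'(S_{j-1}f)\qquad\text{and}\qquad v_j:=(S_{j-2}m_j)\,\Delta_jf .
\]
Then $\norm{v_j}_\infty\le Ca_j$, and the spectrum of $v_j$ is contained in $\{2^{j-2}\le\abs\xi\le2^{j+1}\}$. By (F3), the series $v:=\sum_{j\ge1}v_j$ converges in $\calS'$ and $\norm v_{B^0_{\infty,q}}\le C$.

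Bernstein's inequality gives $\norm{\nabla m_j}_\infty\le\norm{\nabla S_{j-1}f}_\infty\le C2^jb_j$. Since the kernel of $S_{j-2}$ has integral $1$, we obtain
\[
  \norm{m_j-S_{j-2}m_j}_\infty\le C2^{-j}\norm{\nabla m_j}_\infty\le Cb_j .
\]
Thus, by Taylor's formula,
\[
  \Phi(S_jf)-\Phi(S_{j-1}f)\le m_j\Delta_jf+\tfrac12a_j^2\le v_j+Ca_jb_j+\tfrac12a_j^2 .
\]
We sum over $j$ and use $\Phi(S_0f)\le\sqrt2$ and the Cauchy--Schwarz inequality. This yields a constant $C_0$, independent of $f$, such that
\begin{equation}
\label{eq:ito}
  \abs{S_Jf}\le\Phi(S_Jf)\le C_0+\sum_{j=1}^Jv_j\qquad\text{for all }J\ge1 .
\end{equation}
Letting $J\to\infty$ gives $\pm f\le C_0+v=:u$. The constant functions belong to $B^0_{\infty,q}$, so the claim follows by homogeneity.
\end{proof}

By duality, this construction gives lattice structure in the spaces $B^0_{1,q}$.

\begin{corollary}
Let $2\le q\le\infty$. If $\mu\in B^0_{1,q}$ and the distribution $\nu$ satisfies $\pm\nu\le\mu$, then $\nu\in B^0_{1,q}$ and $\norm\nu_{B^0_{1,q}}\le C\norm\mu_{B^0_{1,q}}$. The span of the cone of $B^0_{1,q}$ is therefore a lattice ideal in the space of finite signed measures, and it is a Banach lattice for a suitable norm.
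\end{corollary}

\begin{proof}
The distribution $\mu$ is a positive measure. With $\varphi$ as in Section~\ref{sec:majorants} we have $\varphi*\mu=\varphi*S_0\mu$, and hence $\mu(\R^d)\le\norm{S_0\mu}_1$. So $\nu$ is a finite measure with $\abs\nu\le\mu$.

Let $f\in\calS$ with $\norm f_{B^0_{\infty,q'}}\le1$, where $q'\in[1,2]$ is the conjugate exponent. In the notation of the preceding proof, the spectrum of $v_j$ shows that
\[
  \Big|\int v_j\,d\mu\Big|\le Ca_j\sum_{i\ge0,\ \abs{i-j}\le3}\norm{\Delta_i\mu}_1 .
\]
We integrate \eqref{eq:ito} against $\mu$, apply Hölder's inequality, and let $J\to\infty$. This gives $\abs{\dual\nu f}\le\int\abs f\,d\mu\le C\norm\mu_{B^0_{1,q}}$. The first claim follows, since $B^0_{1,q}$ is the dual of the closure of $\calS$ in $B^0_{\infty,q'}$ \cite[Section~2.11.2]{Tri83}.

Consequently, the span of the cone is a lattice ideal of measures. It is complete for the norm $\nu\mapsto\inf(\norm{\mu_1}_{B^0_{1,q}}+\norm{\mu_2}_{B^0_{1,q}})$, where $\nu=\mu_1-\mu_2$ and $\mu_1,\mu_2\ge0$ \cite[Lemma~2.2]{AN09}, and its cone is normal by the first claim. An ordered Banach space with normal cone that is a vector lattice is a Banach lattice for an equivalent norm \cite[Lemma~2.4]{AGS24}.
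\end{proof}

\section{Classification of the spaces with generating cone}
\label{sec:classification}

We now show that the preceding sections, together with the elementary cases, account for all spaces with the positivity property.

\begin{theorem}
\label{thm:classification}
Let $s\in\R$ and $p,q\in(0,\infty]$, let $A$ be $B^s_{p,q}$ or $F^s_{p,q}$, and let $\Omega\subseteq\R^d$ be non-empty and open. The cone of $A(\Omega)$ is generating if and only if one of the following conditions holds.
\begin{enumerate}[\upshape(a)]
\item $s>\sigma_p$.
\item $A=F^0_{p,2}$ with $1<p\le\infty$, or $A=B^0_{2,2}$.
\item $A=B^0_{\infty,q}$ with $q\le2$.
\end{enumerate}
\end{theorem}

For the necessity we turn the existence of majorants into an inequality for positive test functions (Lemma~\ref{lem:test}). Lemmas~\ref{lem:bumps} and~\ref{lem:riesz} then provide test functions that violate it.

After a translation, $\Omega$ contains an open ball $U$ with centre $0$. Let $\calP$ be the set of all $h\in C_c^\infty(U)$ with $h\ge0$. Fix $\chi\in\calP$ that equals $1$ on a smaller ball $U_0$ with centre $0$. For $h\in\calS$ define
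\[
  \norm h_*:=\sup\{\abs{\dual uh}:\ u\in A,\ \norm u_A\le1\}.
\]
This is a continuous norm on $\calS$, because the unit ball of $A$ is bounded in $\calS'$ and therefore equicontinuous. Pairing with a test function that equals $1$ on $U$ shows that
\begin{equation}
\label{eq:mass}
  \Big|\int h\Big|\le C\norm h_*\qquad\text{for all }h\in C_c^\infty(U).
\end{equation}

\begin{lemma}
\label{lem:test}
If the cone of $A(\Omega)$ is generating, then there is a constant $C$ such that the following holds for all $h\in\calP$ and $N\ge1$.
\begin{enumerate}[\upshape(a)]
\item For all $f_1,\dots,f_N\in\calS$,
\[
  \int\Big(\sum_{k=1}^Nf_k^2\Big)^{1/2}h\le C\norm h_*\max_{\varepsilon\in\{-1,1\}^N}\Big\|\sum_{k=1}^N\varepsilon_kf_k\Big\|_A .
\]
\item Let $1\le j_1<\dots<j_N$, and let $g_k\in\calS$ have spectrum in $\{\abs\xi\le2^{j_k-2}\}$. Let $\gamma$ be the sequence with $\gamma_{j_k}=g_k$ whose other entries are $0$. Then
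\[
  \int\Big(\sum_{k=1}^Ng_k^2\Big)^{1/2}h\le C\norm h_*\norm\gamma_a .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By assumption, $[f]:=\inf\{\norm u_A:\ u\in A,\ \pm f\le u\text{ on }\Omega\}$ is finite for all $f\in A$. Hence $(\norm f_A^\rho+[f]^\rho)^{1/\rho}$ is a $\rho$-norm on $A$. To see that it is complete, let $\sum_n(\norm{f_n}_A^\rho+[f_n]^\rho)<\infty$. Choose $u_n$ with $\pm f_n\le u_n$ on $\Omega$ and $\sum_n\norm{u_n}_A^\rho<\infty$. Then $\sum_nf_n$ and $\sum_nu_n$ converge in $A$, and the tails of the second series dominate those of the first on $\Omega$. So $\sum_nf_n$ converges in the new $\rho$-norm. The open mapping theorem now gives $[f]\le C\norm f_A$.

If $f\in\calS$ and $\pm f\le u$ on $\Omega$, then $u$ is a positive Radon measure on $\Omega$ that dominates $\abs f\,dx$. Thus $\int\abs fh\le\dual uh\le\norm u_A\norm h_*$, and so
\[
  \int\abs fh\le C\norm f_A\norm h_* .
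\]
Apply this to $f=\sum_k\varepsilon_kf_k$, average over the signs, and use Khinchin's inequality.

(b) The function $f_k(x):=g_k(x)\cos(2^{j_k}x_1)$ has spectrum in $\Gamma_{j_k}$ and satisfies $\abs{f_k}\le\abs{g_k}$. Hence $\norm{\sum_k\varepsilon_kf_k}_A\le\norm\gamma_a$ for all signs. The same holds with the sine in place of the cosine. Adding the two resulting instances of (a) gives the claim.
\end{proof}

The first family of test functions concentrates at a point.

\begin{lemma}
\label{lem:bumps}
Assume that $A\hookrightarrow B^{-\tau}_{\infty,t}$ for some $\tau>0$ and $t\in[1,\infty)$. Then the functions
\[
  H_N:=\sum_{k=1}^N2^{k(d-\tau)}\chi(2^k\,\cdot\,)\in\calP
\]
satisfy $\norm{H_N}_*\le CN^{1-1/t}$.
\end{lemma}

\begin{proof}
Put $\chi_k:=2^{kd}\chi(2^k\,\cdot\,)$ and $\tilde\Delta_j:=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, where $\Delta_{-1}:=0$. By scaling and since $\chi\in\calS$, we have $\norm{\tilde\Delta_j\chi_k}_1\le C\min\{1,2^{-2\tau(j-k)}\}$. Let $\norm u_A\le1$ and $a_j:=2^{-j\tau}\norm{\Delta_ju}_\infty$, so that $\norm{(a_j)}_{\ell^t}\le C$. Then
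\[
  2^{-k\tau}\abs{\dual u{\chi_k}}
  \le2^{-k\tau}\sum_{j\ge0}\abs{\dual{\Delta_ju}{\tilde\Delta_j\chi_k}}
  \le C\sum_{j\ge0}2^{-\tau\abs{j-k}}a_j .
\]
As a sequence in $k$, the right hand side has $\ell^t$-norm at most $C$. Hölder's inequality concludes the proof.
\end{proof}

The second family consists of Riesz products (see \cite[Section~V.7]{Zyg59}) with small coefficients. About $\varepsilon^{-2}$ factors with coefficient $\varepsilon$ suffice to concentrate the mass on a small set. If $q<2$, the norm $\norm{\,\cdot\,}_*$ hardly changes in this process.

\begin{lemma}
\label{lem:riesz}
Let $s=0$, $1<p\le\infty$ and $q<2$. For all $g\in\calP$ and $\eta>0$ there exists $h\in\calP$ such that $\norm{h-g}_*<\eta$ and $\int h^{1/2}<\eta$.
\end{lemma}

\begin{proof}
Set $t:=\max\{q,\frac32\}$ and $r:=\min\{p,t\}$, so that $1<r\le t<2$, and let $r',t'$ be the conjugate exponents. We first note that
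\begin{equation}
\label{eq:local}
  \Big(\sum_{j\ge0}\norm{\Delta_ju}_{L^r(U)}^t\Big)^{1/t}\le C\norm u_A\qquad\text{for all }u\in A.
\end{equation}
By (F4) it suffices to check this for $q=t$. For $B^0_{p,t}$ it follows from Hölder's inequality on $U$. For $F^0_{p,t}$ with $p<\infty$ one first applies Minkowski's inequality, using $r\le t$. For $F^0_{\infty,t}$ one has $r=t$ and covers $U$ by finitely many cubes from $\calD_0$.

We may assume $g\ne0$. Fix an integer $K\ge1$ with $e^{-K/20}\int g^{1/2}<\eta$. Let $n\ge2$ be a large integer, $\varepsilon:=1/n$ and $N:=Kn^2$. For fixed $\alpha>0$,
\[
  \kappa_\alpha:=\frac1{2\pi}\int_0^{2\pi}(1+\varepsilon\cos y)^\alpha\,dy=1+\frac{\alpha(\alpha-1)}4\varepsilon^2+O(\varepsilon^3).
\]
Hence $\kappa_{1/2}<e^{-\varepsilon^2/20}$ and $\kappa_{r'}<e^{(r'\varepsilon)^2}$ if $n$ is large.

Write $c_j(x):=\cos(2^jx_1)$. Starting from $h_0:=g$ and $j_0:=0$, define $h_k:=h_{k-1}(1+\varepsilon c_{j_k})\in\calP$ for $k=1,\dots,N$, where $j_k>j_{k-1}$ is so large that
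\begin{gather*}
  \int h_k^{1/2}\le e^{-\varepsilon^2/20}\int h_{k-1}^{1/2},\qquad
  \int h_k^{r'}\le e^{(r'\varepsilon)^2}\int h_{k-1}^{r'},\\
  \norm{h_{k-1}c_{j_k}-\Delta_{j_k}(h_{k-1}c_{j_k})}_*\le2^{-k}.
\end{gather*}
The first two conditions can be met because $\int h_{k-1}^\alpha(1+\varepsilon c_j)^\alpha\to\kappa_\alpha\int h_{k-1}^\alpha$ as $j\to\infty$. For the third one, note that the symbol of $\Delta_j$ equals $1$ within distance $2^{j-2}$ of $\pm2^je_1$. As the Fourier transform of $h_{k-1}$ is a Schwartz function, it follows that $h_{k-1}c_j-\Delta_j(h_{k-1}c_j)\to0$ in $\calS$.

Since $N\varepsilon^2=K$, we obtain $\int h_N^{1/2}<\eta$ and $\norm{h_k}_{r'}\le e^{r'K}\norm g_{r'}=:L$ for all $k\le N$. The number $L$ does not depend on $n$. For $\norm u_A\le1$, Hölder's inequality and \eqref{eq:local} give
\begin{align*}
  \abs{\dual u{h_N-g}}
  &\le\varepsilon\sum_{k=1}^N\Big(\abs{\dual{\Delta_{j_k}u}{h_{k-1}c_{j_k}}}+2^{-k}\Big)\\
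  &\le\varepsilon L\sum_{k=1}^N\norm{\Delta_{j_k}u}_{L^r(U)}+\varepsilon
  \le CLK^{1/t'}\varepsilon^{1-2/t'}+\varepsilon .
\end{align*}
As $t'>2$, this tends to $0$ for $n\to\infty$. So $h:=h_N$ has both properties if $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
For the sufficiency it is enough to consider $\Omega=\R^d$, since a decomposition can be restricted to $\Omega$. In case~(a) with $p<\infty$, use Theorem~\ref{thm:majorant} for the $F$-spaces and \cite{Tri03} or Remark~\ref{rem:besov} for the $B$-spaces. In case~(a) with $p=\infty$, the space $A$ embeds into $L^\infty$ and contains the constants. In case~(b), $A$ is $L^p$ or $\bmo$ by (F5), so it is closed under $f\mapsto\abs f$. Case~(c) is Theorem~\ref{thm:zero}.

Conversely, assume that the cone of $A(\Omega)$ is generating and that $s\le\sigma_p$. We show in four steps that (b) or (c) holds.

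\emph{Step 1: One has $p>1$.}
Suppose that $p\le1$, so that $\sigma_p=d/p-d$. Choose $\psi\in\calS$ with $\psi(0)\ne0$ and with spectrum in $\{\frac34\le\abs\xi\le\frac54\}$. For $j\ge1$, the function $f_j:=2^{jd}\psi(2^j\,\cdot\,)$ has spectrum in $\Gamma_j$, and hence
\[
  \norm{f_j}_A=2^{j(s-\sigma_p)}\norm\psi_p .
\]
Since $\int\abs{f_j}\chi\to\norm\psi_1>0$, Lemma~\ref{lem:test}(a) forces $s=\sigma_p$.

If $A=B^{\sigma_p}_{p,\infty}$, then $\norm{\sum_{j=1}^N\varepsilon_jf_j}_A=\norm\psi_p$ for all $N$ and all signs. By Lemma~\ref{lem:test}(a) and monotone convergence, $\chi\sup_j\abs{f_j}$ is integrable. This is false, because $\sup_j\abs{f_j(x)}\ge c\abs x^{-d}$ for some $c>0$ and all small $x\neq0$.

In all other cases, (F4) gives $A\hookrightarrow B^{-d}_{\infty,t}$ for some $t\in[1,\infty)$. The function $H_N$ from Lemma~\ref{lem:bumps} with $\tau=d$ equals $N$ on $2^{-N}U_0$. Therefore
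\[
  N\int_{U_0}\abs\psi\le\int\abs{f_N}H_N\le C\norm{f_N}_A\norm{H_N}_*\le CN^{1-1/t},
\]
which is false for large $N$.

\emph{Step 2: One has $s=0$ and $q\le2$.}
By Step~1, $s\le\sigma_p=0$. Fix $g\in\calS$ with compact spectrum and $g(0)\ne0$. Lemma~\ref{lem:test}(b) with $g_1=\dots=g_N=g$ and $h=\chi$ yields
\[
  N^{1/2}\int\abs g\chi\le C\,2^{j_1s}N^{1/q}\norm g_p
\]
for all $N$ and all large $j_1$. Letting $j_1\to\infty$ shows that $s=0$, and letting $N\to\infty$ shows that $q\le2$.

\emph{Step 3: If $p<\infty$, then \textup{(b)} holds.}
Here $\norm\gamma_a$ in Lemma~\ref{lem:test}(b) does not depend on the positions $j_k$. So the inequality there holds for all $g_k\in\calS$ with compact spectrum and, by density, for all $g_k\in L^p$. The case $N=1$ gives
\begin{equation}
\label{eq:dual-Lp}
  \norm h_{p'}\le C\norm h_*\qquad\text{for all }h\in\calP .
\end{equation}

Suppose that $q<2$. By Lemma~\ref{lem:riesz} there are $h_n\in\calP$ with $\norm{h_n-\chi}_*\to0$ and $\int h_n^{1/2}\to0$. This sequence is bounded in $L^{p'}$ by \eqref{eq:dual-Lp}. As $\frac12<1<p'$, Hölder's inequality gives $\int h_n\to0$. But $\int h_n\to\int\chi>0$ by \eqref{eq:mass}. Hence $q=2$, which settles the $F$-spaces.

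Let $A=B^0_{p,2}$. Take for $g_1,\dots,g_N$ the indicator functions of a partition of $U_0$ into sets of equal measure, and take $h=\chi$. Then $\abs{U_0}\le CN^{1/2-1/p}$ for all $N$, so $p\ge2$. On the other hand, $A\hookrightarrow B^{-d/p}_{\infty,2}$ by (F4). For $\tau=d/p$, the function $H_N$ is a sum of $N$ positive terms that each have $L^{p'}$-norm $\norm\chi_{p'}$. Thus \eqref{eq:dual-Lp} and Lemma~\ref{lem:bumps} give
\[
  N^{1/p'}\norm\chi_{p'}\le\norm{H_N}_{p'}\le CN^{1/2}
\]
for all $N$, so $p\le2$. Therefore $A=B^0_{2,2}$.

\emph{Step 4: If $p=\infty$, then \textup{(b)} or \textup{(c)} holds.}
By Step~2, we only have to exclude $A=F^0_{\infty,q}$ with $q<2$. Fix $h_0\in\calP$ with $\int h_0=1$ and put $j_0:=0$. We construct $h_n\in\calP$, $g_n\in\calS$ and integers $j_n>j_{n-1}$ for $n\ge1$ such that
\begin{enumerate}[(i)]
\item $\norm{h_n-h_0}_*<1$, $\int h_n>\frac12$, and $\int g_kh_n>\frac12$ for $1\le k\le n$;
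\item $\norm{g_n}_\infty<2$ and $\int\abs{g_n}^q<2^{-n-dj_{n-1}}$;
\item the spectrum of $g_n$ is contained in $\{\abs\xi\le2^{j_n-2}\}$.
\end{enumerate}

Assume that this has been done up to the index $n-1$. Apply Lemma~\ref{lem:riesz} to $h_{n-1}$ with some $\eta<2^{-n-dj_{n-1}}$ and call the resulting function $h_n$. The inequalities in~(i) are strict, and their left hand sides are continuous with respect to $\norm{\,\cdot\,}_*$, by \eqref{eq:mass} and since $g_k\in A$. So for small $\eta$ we have $\norm{h_n-h_0}_*<1$, $\int h_n>\frac12+\eta$, and $\int g_kh_n>\frac12$ for $k<n$.

The set $E:=\{h_n\ge1\}$ is compact. Both $\abs E$ and $\int_{\R^d\setminus E}h_n$ are at most $\int h_n^{1/2}<\eta$. In particular, $\int_Eh_n>\frac12$. Choose a test function $\zeta$ with $\mathbf 1_E\le\zeta\le1$ whose support has measure less than $\eta$. Then $\int\zeta h_n>\frac12$ and $\int\zeta^q<\eta$. As $S_l\zeta\to\zeta$ in $\calS$, the function $g_n:=S_l\zeta$ satisfies (i) and~(ii) for large $l$. Finally, choose $j_n$ so large that (iii) holds. This completes the construction.

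Now fix $N$ and let $\gamma$ be the sequence from Lemma~\ref{lem:test}(b). For $Q\in\calD_J$, consider the averages of $\abs{g_k}^q$ over $Q$ for those $k\ge1$ with $j_k\ge J$. The first of them is at most $2^q$. For each later one we have $j_{k-1}\ge J$, so by~(ii) the average is at most $2^{dJ}2^{-k-dj_{k-1}}\le2^{-k}$. Hence $\norm\gamma_a^q\le2^q+1$. Moreover, $\norm{h_N}_*\le\norm{h_0}_*+1$. So (i), the Cauchy--Schwarz inequality, and Lemma~\ref{lem:test}(b) give
\[
  \frac{\sqrt N}2\le\frac1{\sqrt N}\sum_{k=1}^N\int g_kh_N\le\int\Big(\sum_{k=1}^Ng_k^2\Big)^{1/2}h_N\le C
\]
with $C$ independent of $N$. This contradiction completes the proof.
\end{proof}

\begin{remark}
Triebel's definition of the positivity property also asks that the quasi-norms of the positive parts be bounded by a multiple of the quasi-norm of the given element. The majorants used in cases (a)--(c) satisfy such a bound, and the proof of necessity does not assume one. Theorem~\ref{thm:classification} thus holds with either definition.
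\end{remark}

\section{Outlook}

Theorem~\ref{thm:classification} says when the span of the cone is the whole space, but it does not identify the span in the other cases. Another question arises from Lemma~\ref{lem:sparse}, whose proof uses that the dyadic scales are totally ordered. This is no longer so for spaces of dominating mixed smoothness.

\begin{problems}
(a) Let $1<p\le\infty$ and $q<2$. Is there an intrinsic description of those elements of $F^0_{p,q}$ that are differences of two positive elements?

(b) Does Theorem~\ref{thm:majorant} hold for Triebel--Lizorkin spaces of dominating mixed smoothness? If not, are their cones still generating for all $s>\sigma_p$ and all $q>0$?
\end{problems}

\end{document}
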